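# Fully nonlinear PDEs in high dimensions at nearly the $\sqrt n$ rate via recursive debiasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the solution of a fully nonlinear parabolic equation in $d$ space variables at a given point. For semilinear equations, multilevel Picard methods reach accuracy $\varepsilon$ at a cost polynomial in $d$ and $1/\varepsilon$. To our knowledge, no comparable guarantee exists when the nonlinearity involves the Hessian. We obtain one by treating the derivatives of the solution as a nuisance parameter. Simulating the equation linearized at a noisy estimate of these derivatives has a bias that is quadratic in their error, so the simulation can supply its own pilot recursively. A higher-order correction then gives cost $Cd^{c}\varepsilon^{-2-\kappa}$, for any $\kappa>0$ and any time horizon, if the problem satisfies dimension-free smoothness bounds and the curvature of the nonlinearity has bounded trace. Without the trace condition, $d^c$ is replaced by $d^{O(\log\log d)}$. A dimension-free Schauder estimate verifies the required regularity from the data alone for a class of nonconvex equations. We also show that the exponent $2$ cannot be lowered, and that the cost is exponential in $d$ if all dimension-free bounds are relaxed to polynomial ones.

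## 1 Introduction

Parabolic equations in many variables describe optimal control, differential games and pricing under model uncertainty. The dimension counts agents or assets, and grid methods have a cost exponential in it. As an example, suppose that a controller chooses the covariance $2(I+B)$ of a diffusion in $\mathbb R^d$, pays a running cost $\rho(B)$, and receives $g(X_T)$. The value function solves
$$\partial_tu+\Delta u+\sup_B\{\operatorname{tr}(B\nabla^2u)-\rho(B)\}=0,\qquad u(T,\cdot)=g .$$
Because the control acts on the noise, the equation is nonlinear in the Hessian, or *fully nonlinear*. The task is to compute $u(t,x)$ at one point from evaluations of the data.

Methods for such problems fall into two groups. The first fits a global approximation, by regression [9] or by neural networks [3], often using second-order backward stochastic differential equations [5]. Their cost depends on an approximation or training step for which no general polynomial bound is available. The second group uses nested simulation. Its main success is the multilevel Picard method [8, 15], which solves semilinear heat equations at cost $O(d^c\varepsilon^{-2-\kappa})$. Hutzenthaler, Jentzen and Kruse [14] extended this bound to nonlinearities in the gradient whose coordinatewise Lipschitz constants have a bounded sum. See [17] for variable coefficients and [7] for a survey.

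These guarantees stop at first derivatives. Branching representations [12, 18] can accommodate higher derivatives, but they need integrability conditions that restrict the data or the horizon. The nested scheme of [22] is supported in the fully nonlinear case by experiments. This leaves the following question: *can fully nonlinear parabolic equations be solved, over an arbitrary horizon, at a cost polynomial in the dimension and the inverse accuracy?*

We answer it for smooth problems with an idea from semiparametric statistics. Atchade and Mukherjee [1] estimate a PDE parameter at the $\sqrt n$ rate, although the derivatives of the solution can only be estimated slowly. They linearize at a pilot and represent the linear term through the adjoint operator. The pilot error then enters quadratically, as in double machine learning [6]. In our problem the solution of the adjoint equation is the weighted law of a diffusion, which can be sampled in any dimension. The quadratic error allows the pilot to be a much less accurate run of the same algorithm.

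Several ingredients have precedents. Linearizing a Bellman equation is policy iteration, a form of Newton's method [20], and offsetting a loss of derivatives by quadratic convergence is the Nash–Moser principle [16]. The closest algorithm is that of Grill et al. [11] for entropy-regularized Markov decision processes, which linearizes at a recursive estimate of accuracy $\sqrt\varepsilon$. Their setting has discrete time and discounting, and no derivatives are estimated. Fan et al. [10] correct a trained surrogate by simulation for semilinear equations. Our second stage uses higher-order influence functions [21] (see also [4]), with products of independent copies and random times as in [12, 13].

Our contributions are as follows.

1. We construct an algorithm of cost $Cd^c\varepsilon^{-2-\kappa}$ for fully nonlinear equations with regular solutions, under a trace condition analogous to the summability condition of [14] (Theorem 3.4). We need no convexity, strict ellipticity or short horizon.
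2. Without the trace condition, the same algorithm has cost $d^{O(\log\log d)}\varepsilon^{-2-\kappa}$.
3. We prove the required regularity from conditions on the data, when the Lipschitz constant of the nonlinearity in the Hessian is at most $1/10$ (Theorem 3.5).
4. We show that the exponent $2$ is optimal and that some dimension-free hypothesis is necessary (Section 3.4).

Section 2 describes the algorithm and Section 3 states the results. Section 4 gives examples, and Section 5 discusses what remains open. The main theorem is proved in Section 6, and the other results in Sections S.1–S.4.

## 2 Methodology

Let $\mathbb J=\mathbb R\times\mathbb R^d\times\mathbb S^d$, where $\mathbb S^d$ is the space of symmetric matrices. We call $z=(y,p,M)\in\mathbb J$ a *jet* and write $J\phi=(\phi,\nabla\phi,\nabla^2\phi)$. For vectors, matrices, tensors and jets, $|\cdot|$ is the square root of the sum of the squared entries. Note that $\dim\mathbb J\le3d^2$. Let $u_\star$ solve
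$$\partial_tu_\star+\Delta u_\star+f(t,x,Ju_\star)=0\ \text{ on }[0,T]\times\mathbb R^d,\qquad u_\star(T,\cdot)=g, \tag{2.1}$$
and put $J_\star=Ju_\star$. Separating the Laplacian is only a normalization, since $f$ may contain $-\operatorname{tr}M$.

We use the real-number model of cost. One unit is charged for an arithmetic operation, comparison, square root or exponential, and for a uniform or Gaussian random number. One unit is also charged for evaluating $g$, $f$ or a partial derivative of $f$ in $z$. The algorithm uses three constants $K\le D\le\Lambda$, specified in Section 3.

A *$(b,v)$-sampler* on a set of times is a randomized procedure $U$ such that, at those times and for all $x$,
$$|\mathbb EU(t,x)-u_\star(t,x)|\le b,\qquad \mathbb EU(t,x)^2\le v .$$
Every call to a procedure uses fresh randomness.

To see the difficulty, consider Picard iteration around the heat equation. The Monte Carlo weight for the Hessian of the heat kernel at time $r$ has size $1/r$, which is not integrable. Cutting it off makes each nested level more expensive by a power of the inverse accuracy, and a linearly convergent iteration needs about $\log(1/\varepsilon)$ levels. We will instead use about $\log\log(1/\varepsilon)$ levels, with rapidly decreasing accuracy requirements.

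### 2.1 Two building blocks

**Tangent paths.** Fix $(t,x)$ and a grid $t=s_0<\dots<s_N=T$. Start from $X_t=x$ and $\Gamma_t=1$. At time $s_l$, choose a jet $z_l$ using the past and fresh randomness, and form the tangent
$$\ell_l(z)=f(s_l,X_{s_l},z_l)+\langle\nabla_zf(s_l,X_{s_l},z_l),z-z_l\rangle=:a_l+c_ly+\xi_l\cdot p+\operatorname{tr}(B_lM).$$
For $s\in[s_l,s_{l+1})$, put $\ell_s=\ell_l$ and $a_s=a_l$, and let
$$dX_s=\xi_l\,ds+\sigma_l\,dW_s,\qquad \sigma_l\sigma_l^\top=2(I+B_l),\qquad d\Gamma_s=c_l\Gamma_s\,ds,$$
where $W$ is a Brownian motion. The *payoff* is
$$Y=\Gamma_Tg(X_T)+\int_t^T\Gamma_sa_s\,ds. \tag{2.2}$$
If $t=T$, then $Y=g(x)$. The coefficients are piecewise constant, so $Y$ can be simulated exactly with $O(d^3)$ operations per step once the $z_l$ are given.

**Jets from values.** For $Z\sim N(0,I_d)$, let
$$H_r(Z)=\big(1,\ r^{-1/2}Z,\ r^{-1}(ZZ^\top-I)\big)\in\mathbb J .$$
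These are the Gaussian integration-by-parts weights, used also in [9]. Given a sampler $U$, integers $m,n\ge1$ and $r\in(0,1]$, define
$$\widehat J_{m,r,n}[U](t,x)=\frac1n\sum_{i=1}^n\sum_{j=1}^m(-1)^{j+1}\binom mj H_{jr}(Z_{ij})\,U\big(t,x+\sqrt{jr}\,Z_{ij}\big), \tag{2.3}$$
with independent $Z_{ij}\sim N(0,I_d)$. The alternating sum is a Richardson extrapolation.

### 2.2 Debiased estimation of $u_\star$

**Stage I.** This stage produces a pilot at polynomial cost, with no attention to the exponent. It iterates the following operation, in which $A\ge1$ is a constant fixed in Section S.2.

> **Algorithm 1: the debiased sampler $\mathcal A_\delta U$, for $0<\delta\le1$.**
>
> **Input:** a point $(t,x)$ and a sampler $U$.
> 1. Divide $[t,T]$ into $\lceil D^4/\delta\rceil$ equal blocks, and each block into $\lceil\Lambda^4/\delta\rceil$ equal steps.
> 2. Run a tangent path. At the start $s$ of each block, draw $\widehat J_{2,r,n}[U](s^+,X_s)$ with $s^+=\min(s+\sqrt\delta,T)$, $r=\delta^{1/4}$ and $n=\lceil AD^4\delta^{-3/2}\rceil$. Use this jet as $z_l$ throughout the block.
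> 3. **Return** the payoff clipped to $[-D^3/\delta,D^3/\delta]$.

Put $\theta_j=2^{-(4/3)^j}$ and $\delta_j=A^{-4}\theta_j$. Start with the exact sampler $g$ at time $T$, and apply $\mathcal A_{\delta_0}$ to it $\lceil T/\sqrt{\delta_0}\rceil$ times. Because of the time shift, each application extends the interval of validity by $\sqrt{\delta_0}$. Given $b\in(0,1]$, let $j_b$ be the first index with $\theta_{j_b}\le b$. Apply $\mathcal A_{\delta_1},\dots,\mathcal A_{\delta_{j_b}}$ in this order, and call the result $U_b$.

**Stage II.** This stage estimates the bias that remains after linearization. Fix an integer $k\ge12$ and a target accuracy $\varepsilon\in(0,1]$. With a constant $C_*$ fixed in Section 6, set
$$q=k^2,\qquad h=\min\{(\varepsilon/2)^{1/q},(C_*\Lambda)^{-1}\},\qquad\eta=h^k,\qquad v=C_*\Lambda^{2q+2}.$$
The *pilot jet* $\widetilde J$ is the projection of $\widehat J_{1,r,n}[U_b]$ onto the ball $\{|z|\le D\}$, where
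$$r=\eta/D,\qquad b=\eta^2/D,\qquad n=\big\lceil(dD^3b^{-4/3}/(r\eta))^2\big\rceil. \tag{2.4}$$
Put $V_0=U_{\eta^2}$ and define $V_1,\dots,V_{2k}$ recursively.

> **Algorithm 2: the higher-order debiased sampler $V_{j+1}$.**
>
> **Input:** a point $(t,x)$ and the sampler $V_j$.
> 1. Draw $\tau$ uniformly from $[t,T]$. Independently, run a tangent path with $\lceil\eta^{-2}\rceil$ equal steps and $z_l=\widetilde J(s_l,X_{s_l})$. Record $Y$, $X_\tau$ and $\Gamma_\tau$.
> 2. Let $\bar z$ be the jet in use at time $\tau$, and put $G=f(\tau,X_\tau,\cdot)-\ell_\tau$.
> 3. Draw independent copies $\widehat J_1,\dots,\widehat J_q$ of $\widehat J_{q,h,n}[V_j](\tau,X_\tau)$, with $n=\lceil6\cdot4^qd^2v/h^2\rceil$.
> 4. **Return**
> $$Y+(T-t)\Gamma_\tau\sum_{i=0}^q\frac1{i!}\,\partial^iG(\bar z)[\widehat J_1-\bar z,\dots,\widehat J_i-\bar z].$$

Here $\partial^iG$ is the $i$-th differential of $G$. Our estimator $\hat u^{\rm db}(t,x)$ is the average of $\lceil2v/\varepsilon^2\rceil$ copies of $V_{2k}(t,x)$.

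## 3 Theoretical results

We write $\|\cdot\|$ for the operator norm of a linear map or multilinear form. For a positive semidefinite operator $Q$ on $\mathbb J$, put $|z|_Q^2=\langle z,Qz\rangle$. Let $P_r\phi(x)=\mathbb E\phi(x+\sqrt rZ)$.

Fix an integer $q\ge2$ and constants $1\le K\le D\le\Lambda$ with $D\ge16$ and $\Lambda\ge d$. Unless stated otherwise, $c$ denotes constants that depend only on $q$, and $C$ denotes constants that depend only on $(K,T,q)$.

**Assumption 1 (Parabolicity and curvature).** Everywhere,
$$I+\nabla_Mf\succeq0,\qquad\partial_yf\le K,\qquad|\nabla_zf|\le D.$$
There is a positive semidefinite $\Sigma$ with $\|\Sigma\|\le K$ and $\operatorname{tr}\Sigma\le D$ such that, for all $t,x,z,e$,
$$|f(t,x,z+e)-f(t,x,z)-\langle\nabla_zf(t,x,z),e\rangle|\le|e|_\Sigma^2 .$$

The trace of $\Sigma$ measures how many directions of $\mathbb J$ carry curvature. If we only know that $\|\partial_z^2f\|\le K$, we may take $\Sigma=K\,\mathrm{Id}$, whose trace is at most $3Kd^2$.

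**Assumption 2 (Smoothness of $f$).** The differentials $\partial_z^jf$, $0\le j\le q+1$, are continuous, and $\|\partial_z^jf\|\le\Lambda$ for $2\le j\le q+1$. For $|z|\le D$,
$$|f(t,x,z)-f(t',x',z)|+|\nabla_zf(t,x,z)-\nabla_zf(t',x',z)|\le\Lambda\big(|t-t'|^{1/2}+|x-x'|\big).$$

**Assumption 3 (Regularity of the solution).** The derivatives $\partial_t^i\nabla^ju_\star$ with $i\le1$ and $j\le2q+2$ are bounded and continuous. Everywhere,
$$\begin{aligned}|\partial_tJ_\star|_\Sigma+|\Delta^2J_\star|_\Sigma&\le K,\\ |J_\star|+|\nabla J_\star|+|\nabla^2J_\star|+|\Delta J_\star|&\le D,\\ |\partial_tJ_\star|+|\Delta^qJ_\star|&\le\Lambda .\end{aligned}$$

Only $K$ must be independent of the dimension. The cost will be polynomial in $\Lambda$ and almost polynomial in $D$. In particular, the derivatives of high order may grow polynomially with $d$.

### 3.1 A representation theorem for the error

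The following identity holds however the jets $z_l$ are chosen. It uses the regularity of $u_\star$ and none of the pilot, so a noisy simulation can serve as the pilot.

**Proposition 3.1.** *Under Assumptions 1–3, consider any tangent path and put $J_s=J_\star(s,X_s)$. Then*
$$Y=Y^\circ-\int_t^T\Gamma_s\{f(s,X_s,J_s)-\ell_s(J_s)\}\,ds, \tag{3.1}$$
*where $\mathbb EY^\circ=u_\star(t,x)$, $\mathbb E(Y^\circ)^2\le CD^3$ and $0<\Gamma_s\le e^{KT}$. For $s\le s'$,*
$$\|X_{s'}-X_s\|_{L^{q+1}}\le C\Lambda\sqrt{s'-s},\qquad\mathbb E|J_{s'}-J_s|_\Sigma^2\le CD^4(s'-s). \tag{3.2}$$

Apart from the freezing of $(s,x)$ in $f$, the term in braces is at most $|J_s-z_l|_\Sigma^2$ in absolute value. This is the Neyman orthogonality of the payoff. The next lemma bounds the error of the estimated jets.

**Lemma 3.2.** *Let Assumption 3 hold, let $m\le q$, and let $U$ be a $(b,v)$-sampler at time $t$. For every positive semidefinite $Q$, the estimator $\widehat J=\widehat J_{m,r,n}[U](t,x)$ satisfies*
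$$|\mathbb E\widehat J-J_\star(t,x)|_Q\le r^m\sup|\Delta^mJ_\star|_Q+\frac{2^{m+1}\|Q\|^{1/2}b}{r},\qquad\mathbb E|\widehat J-\mathbb E\widehat J|_Q^2\le\frac{2\cdot4^mv\operatorname{tr}Q}{nr^2}.$$

The bias involves $\|Q\|$, and only the variance involves $\operatorname{tr}Q$. Hence the dimension affects the number of samples at each level but not the convergence of the recursion. Both results are proved in Section S.1.

### 3.2 Complexity of the debiased estimator

We first describe the pilot. The proof is in Section S.2.

**Theorem 3.3.** *Under Assumptions 1–3, for every $b\in(0,1]$, the procedure $U_b$ is a $(b,AD^3)$-sampler on $[0,T]$. It satisfies $|U_b|\le CD^3b^{-4/3}$, and one call costs at most $\Lambda^7D^{C\log\log D}b^{-19}$.*

Averaging copies of $U_b$ already gives a cost polynomial in $1/\varepsilon$, with $q=2$. Our main result shows that the slow rate of the pilot is not inherited by the final estimator.

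**Theorem 3.4.** *Let $k\ge12$, and let Assumptions 1–3 hold with $q=k^2$. For all $(t,x)$ and $\varepsilon\in(0,1]$,*
$$\mathbb E|\hat u^{\rm db}(t,x)-u_\star(t,x)|^2\le\varepsilon^2,\qquad\operatorname{cost}\big(\hat u^{\rm db}(t,x)\big)\le\Lambda^c\,D^{C\log\log D}\,\varepsilon^{-2-54/k}.$$

Consider a family of equations indexed by $d$, with $K$ bounded and $\Lambda$ polynomial in $d$. If $D$ is bounded, the cost is $O(d^{c'}\varepsilon^{-2-54/k})$ for a fixed $c'$. If $D$ is polynomial in $d$, the cost is $d^{O(\log\log d)}\varepsilon^{-2-54/k}$.

### 3.3 Conditions on the data alone

Assumption 3 concerns the unknown solution. The next theorem, proved in Section S.3, dispenses with it under a condition of Cordes type.

**Theorem 3.5.** *Let $k\ge12$, $q=k^2$, $L\ge1$ and $T>0$. Let $f=f(z)$ and $g$ be infinitely differentiable, with every derivative of positive order bounded. Suppose that $|f(0)|\le L$ and that, everywhere,*
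$$|\nabla_Mf|\le\tfrac1{10},\qquad\|\partial^jf\|\le L\quad(1\le j\le2q+1),\qquad|\nabla^i\Delta^jg|\le L\quad(i+2j\le2q+3).$$
*Then (2.1) has a unique bounded smooth solution with bounded derivatives. With $C$ depending only on $(L,T,k)$, the following hold.*

*(a) The value $u_\star(t,x)$ can be computed with root mean square error $\varepsilon$ at cost at most $(2d)^{C\log\log(16d)}\varepsilon^{-2-54/k}$.*

*(b) If also $|\partial^2f(z)[e,e]|\le|e|_\Sigma^2$ for all $z,e$, where $\Sigma\succeq0$ and $\operatorname{tr}\Sigma\le L$, then the cost is at most $Cd^c\varepsilon^{-2-54/k}$.*

No smallness is required of $T$, of $g$, or of the dependence of $f$ on $(u,\nabla u)$.

### 3.4 Lower bounds

When $f=0$, computing $u_\star(0,0)$ means integrating $g$ against a Gaussian density. Bakhvalov [2] showed that every randomized integration rule with $n$ function values has worst-case error at least $c_{s,d}\,n^{-1/2-s/d}$ over the unit ball of $C^s([0,1]^d)$. The bound holds already for smooth functions supported in the cube. Dividing these functions by the Gaussian density, and multiplying by a small constant, places them in the class of Theorem 3.5(b) with $s=2q+3$. The exponent of $1/\varepsilon$ is therefore at least $2d/(d+2s)$, and no exponent below $2$ works for all $d$.

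Nor can the constant $K$ be treated like $D$ and $\Lambda$.

**Proposition 3.6.** *Fix $q\ge2$ and $T=1$. For every $d$ there is a family of problems satisfying Assumptions 1–3, with $K=D=\Lambda\le(2d)^c$ and a common $f$, that has the following property. Any randomized algorithm with root mean square error at most $1/4$ at $(0,0)$ throughout the family needs more than $2^{d-2}$ evaluations of $g$ in the worst case.*

The proof is in Section S.4.

## 4 Examples

### 4.1 Nonconvex equations at polynomial cost

Let $f(z)=\sum_ja_j\psi(\langle e_j,z\rangle)$ be a finite sum with $|e_j|=1$ and $\sum_j|a_j|\le1/10$. Suppose that $|\psi'|\le1$ and that the higher derivatives of $\psi$ are bounded. Then $\Sigma=\|\psi''\|_\infty\sum_j|a_j|\,e_j\otimes e_j$ has bounded trace, whatever the number of terms. Theorem 3.5(b) thus covers
$$\partial_tu+\Delta u+\frac1{10d}\sum_{i=1}^d\sin(\partial_{ii}u)=0\qquad\text{and}\qquad\partial_tu+\Delta u+\frac1{10}\tanh\Big(\frac{\Delta u}{\sqrt d}\Big)=0 .$$
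Admissible terminal data include every real function $g(x)=\int e^{i\omega\cdot x}\nu(d\omega)$ such that $|\nu|$ has moments of all orders and $\int(1+|\omega|)^{2q+3}\,d|\nu|\le L$. The algorithm does not need to know $\nu$.

### 4.2 Joint control of drift and volatility

Suppose that a controller chooses a drift with $|\xi|\le1$ and a covariance $2(I+B)$ with $|B|\le1/10$. Let the running reward be $(1-|\xi|^2)^{1/2}+(10^{-2}-|B|^2)^{1/2}$. The Bellman equation is
$$\partial_tu+\Delta u+\sqrt{1+|\nabla u|^2}+\tfrac1{10}\sqrt{1+|\nabla^2u|^2}=0 .$$
The differentials of $z\mapsto\sqrt{1+|z|^2}$ have dimension-free operator norms, so Theorem 3.5(a) applies. Even the gradient term alone falls outside the summability condition of [14], because its coordinatewise Lipschitz constants add up to $d$.

## 5 Conclusion and future work

We have shown that dependence on the Hessian does not by itself cause a curse of dimensionality. Recursive first-order debiasing gives a polynomial-cost pilot, and a fixed number of higher-order corrections brings the rate arbitrarily close to that of linear Monte Carlo.

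Three limitations remain. First, we need more smoothness than the semilinear theory does, and we do not cover nonsmooth nonlinearities or viscosity solutions with singularities. Second, without the trace condition our bound is not polynomial, and we do not know whether the factor $\log\log d$ in the exponent is necessary. Third, the constants and the exponent of $d$ are very large. The results establish tractability, and we make no claim about practical performance.

## 6 Proof of Theorem 3.4

None of the constants $C$ in Steps 1–3 depends on $C_*$. We choose $C_*$ larger than all of them, and larger than $A$ and $2^{q+1}$. Since $h\le(C_*\Lambda)^{-1}$, we have $\Lambda^2\eta\le h^{k-2}\le1$.

**Step 1: the pilot jet.** Apply Lemma 3.2 with $m=1$, $Q=\mathrm{Id}$ and the parameters (2.4). The bias of $\widehat J_{1,r,n}[U_b]$ is at most $rD+4b/r=5\eta$.

By Theorem 3.3, each summand has $L^{q+1}$ norm at most $C(d/r)D^3b^{-4/3}$. The Marcinkiewicz–Zygmund inequality in Hilbert space states that an average of $n$ centered i.i.d. vectors has $L^{q+1}$ norm at most $cn^{-1/2}$ times that of one vector. The fluctuation is therefore at most $C\eta$. Projection onto a ball containing $J_\star$ does not increase the error, so
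$$\|\widetilde J(t,x)-J_\star(t,x)\|_{L^{q+1}}\le C\eta\quad\text{for all }(t,x).$$

Consider the path in Algorithm 2, and let $s\in[s_l,s_{l+1})$, so that $s-s_l\le T\eta^2$. Assumption 3 gives $|J_s-J_{s_l}|\le\Lambda(s-s_l)+D|X_s-X_{s_l}|$. Put $G_s=f(s,X_s,\cdot)-\ell_s$. Its value and gradient at $z_l$ are the increments of $f(\cdot,\cdot,z_l)$ and $\nabla_zf(\cdot,\cdot,z_l)$ between $(s_l,X_{s_l})$ and $(s,X_s)$. By (3.2) and Assumption 2,
$$\|J_s-z_l\|_{L^{q+1}}+\|G_s(z_l)\|_{L^2}+\|\nabla G_s(z_l)\|_{L^2}\le C\Lambda^2\eta. \tag{6.1}$$
Since $\tau$ is independent of the path, (6.1) also holds at $s=\tau$. We also have the deterministic bounds $|J_s-z_l|\le2D$ and $|\nabla G_s|\le2D$.

**Step 2: the bias.** Suppose that $V_j$ is a $(b_j,v)$-sampler on $[0,T]$ with $b_j\le\eta^2$. By Theorem 3.3, this holds for $j=0$ with $b_0=\eta^2$.

Condition on $\tau$ and on the path, including its pilot jets. Let $\mu$ be the conditional mean of $\widehat J_1$. Lemma 3.2, with $m=q$ and $Q=\mathrm{Id}$, shows that the conditional variance is at most $1$ and that
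$$|\mu-J_\tau|\le\beta_j:=h^{q-1}+h^{-2}b_j\le\eta. \tag{6.2}$$

Let $\mathcal T$ be the Taylor polynomial of $G$ of degree $q$ at $\bar z$. By conditional independence and multilinearity, the sum in Algorithm 2 has conditional mean $\mathcal T(\mu)$. Proposition 3.1 gives $u_\star(t,x)=\mathbb EY+(T-t)\mathbb E[\Gamma_\tau G(J_\tau)]$. Hence
$$|\mathbb EV_{j+1}(t,x)-u_\star(t,x)|\le C\,\mathbb E|\mathcal T(\mu)-\mathcal T(J_\tau)|+C\,\mathbb E|\mathcal T(J_\tau)-G(J_\tau)|=:T_1+T_2 .$$

Put $\zeta=|J_\tau-\bar z|$. Taylor's theorem and (6.1) give
$$T_2\le C\Lambda\,\mathbb E\zeta^{q+1}\le C\Lambda(\Lambda^2\eta)^{q+1}.$$
On the segment from $J_\tau$ to $\mu$, (6.2) gives
$$|\nabla\mathcal T|\le|\nabla G(\bar z)|+\Lambda\sum_{i=1}^{q-1}(\zeta+\eta)^i .$$
By (6.1), the right side has expectation at most $C\Lambda^3\eta$. Therefore $T_1\le C\Lambda^3\eta\beta_j$.

By the choice of $C_*$, and since $k\ge12$,
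$$\begin{aligned}T_1+T_2&\le h^{k-3}(h^{q-1}+h^{-2}b_j)+h^{(k-2)(q+1)-1}\\&\le3h^{k-5}\max(b_j,h^q)\le h^{k/2}\max(b_j,h^q)=:b_{j+1}.\end{aligned} \tag{6.3}$$
In particular, $b_{j+1}\le\eta^2$.

**Step 3: the second moment.** We have $|G_s(J_s)|\le|G_s(z_l)|+4D^2$. Thus (3.1) and (6.1) give $\mathbb EY^2\le CD^4$.

Conditionally on $\tau$ and the path, the vectors $\widehat J_i-\bar z$ are independent, with second moments at most $1+(2D+1)^2\le9D^2$. The sum in Algorithm 2 therefore has $L^2$ norm at most
$$\|G(\bar z)\|_{L^2}+6D^2+\Lambda\sum_{i=2}^q(3D)^i\le C\Lambda^{q+1}.$$
It follows that $\mathbb EV_{j+1}^2\le C\Lambda^{2q+2}\le v$, which closes the induction.

By (6.3), $b_j\le\max(h^{2k+jk/2},h^q)$. Hence $b_{2k}\le h^q\le\varepsilon/2$. The mean square error of $\hat u^{\rm db}$ is at most $\varepsilon^2/4+\varepsilon^2/2\le\varepsilon^2$.

**Step 4: the cost.** By Theorem 3.3 and (2.4), a pilot jet makes at most $\Lambda^c\eta^{-10}$ calls, each of cost at most $\Lambda^cD^{C\log\log D}\eta^{-38}$. One path in Algorithm 2 therefore costs at most
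$$\mathsf P=\Lambda^cD^{C\log\log D}\eta^{-50}.$$
After enlarging $c$, the same bound covers a call to $V_0$ and the evaluation of the Taylor sum.

A call to $V_{j+1}$ runs one path and makes $q^2n\le C\Lambda^ch^{-2}$ calls to $V_j$. The cost of the pilot thus enters additively at each level, and
$$\operatorname{cost}(V_{2k})\le(C\Lambda^ch^{-2})^{2k}\,\mathsf P\le\Lambda^cD^{C\log\log D}h^{-54k}.$$
Finally, $h^{-1}\le2C_*\Lambda\,\varepsilon^{-1/k^2}$. Multiplying by the number $\lceil2v/\varepsilon^2\rceil$ of copies proves the theorem. Constant factors are absorbed because $D\ge16$. $\square$

## References

[1] Y. Atchade and D. Mukherjee. PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks. arXiv:2609.12301, 2026.

[2] N. S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation in *J. Complexity*, 2015.

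[3] C. Beck, W. E and A. Jentzen. Machine learning approximation algorithms for high-dimensional fully nonlinear partial differential equations and second-order backward stochastic differential equations. *J. Nonlinear Sci.*, 2019.

[4] Y. Chaubet and V. Divol. Minimax spectral estimation of weighted Laplace operators. arXiv:2511.22694, 2025.

[5] P. Cheridito, H. M. Soner, N. Touzi and N. Victoir. Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. *Comm. Pure Appl. Math.*, 2007.

[6] V. Chernozhukov et al. Double/debiased machine learning for treatment and structural parameters. *Econom. J.*, 2018.

[7] W. E, J. Han and A. Jentzen. Algorithms for solving high dimensional PDEs: from nonlinear Monte Carlo to machine learning. *Nonlinearity*, 2022.

[8] W. E, M. Hutzenthaler, A. Jentzen and T. Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. *Partial Differ. Equ. Appl.*, 2021.

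[9] A. Fahim, N. Touzi and X. Warin. A probabilistic numerical method for fully nonlinear parabolic PDEs. *Ann. Appl. Probab.*, 2011.

[10] Z. Fan, Y. Sun, S. Yang and Y. Lu. Physics-informed inference time scaling via simulation-calibrated scientific machine learning. Preprint, 2025.

[11] J.-B. Grill, O. Darwiche Domingues, P. Ménard, R. Munos and M. Valko. Planning in entropy-regularized Markov decision processes and games. *NeurIPS*, 2019.

[12] P. Henry-Labordère, N. Oudjane, X. Tan, N. Touzi and X. Warin. Branching diffusion representation of semilinear PDEs and Monte Carlo approximation. *Ann. Inst. H. Poincaré Probab. Statist.*, 2019.

[13] P. Henry-Labordère, X. Tan and N. Touzi. Unbiased simulation of stochastic differential equations. *Ann. Appl. Probab.*, 2017.

[14] M. Hutzenthaler, A. Jentzen and T. Kruse. Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities. *Found. Comput. Math.*, 2022.

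[15] M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen and P. von Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. *Proc. R. Soc. A*, 2020.

[16] J. Moser. A new technique for the construction of solutions of nonlinear differential equations. *Proc. Natl. Acad. Sci. USA*, 1961.

[17] A. Neufeld and S. Wu. Multilevel Picard algorithm for general semilinear parabolic PDEs with gradient-dependent nonlinearities. Preprint, 2023.

[18] J. Y. Nguwi, G. Penent and N. Privault. A fully nonlinear Feynman–Kac formula with derivatives of arbitrary orders. *J. Evol. Equ.*, 2023.

[19] E. Priola and L. Zambotti. New optimal regularity results for infinite-dimensional elliptic equations. *Boll. Unione Mat. Ital.*, 2000.

[20] M. L. Puterman and S. L. Brumelle. On the convergence of policy iteration in stationary dynamic programming. *Math. Oper. Res.*, 1979.

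[21] J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections*, 2008.

[22] X. Warin. Monte Carlo for high-dimensional degenerated semi linear and full non linear PDEs. Preprint, 2018.

## S.1 Proofs of Proposition 3.1 and Lemma 3.2

**Proof of Proposition 3.1.** Include all auxiliary randomness, which is independent of $W$, in the initial $\sigma$-field. The coefficients $c_s,\xi_s,B_s,\sigma_s$ are then adapted and bounded, and $c_s\le K$ gives $\Gamma_s\le e^{KT}$. By Itô's formula and (2.1),
$$d\big(\Gamma_su_\star(s,X_s)\big)=\Gamma_s\{\ell_s(J_s)-a_s-f(s,X_s,J_s)\}\,ds+\Gamma_s\nabla u_\star^\top\sigma_s\,dW_s .$$
Integration gives (3.1), with
$$Y^\circ=u_\star(t,x)+\int_t^T\Gamma_s\nabla u_\star^\top\sigma_s\,dW_s .$$
We have $\|\sigma_s\|^2\le2(1+D)$ and $|J_\star|\le D$. The Itô isometry gives the stated moments of $Y^\circ$.

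The first bound in (3.2) follows from the Burkholder–Davis–Gundy inequality, since $|\xi_s|\le\Lambda$ and $|\sigma_s|^2\le2(d+\sqrt dD)\le4\Lambda^2$.

For the second bound, apply Itô's formula to $J_\star$. The drift is
$$\partial_tJ_\star+\xi_s\cdot\nabla J_\star+\Delta J_\star+\sum_{i,j}(B_s)_{ij}\partial_{ij}J_\star,$$
whose $\Sigma$-seminorm is at most $K+3\sqrt KD^2$. The martingale part has squared $\Sigma$-seminorm with expectation at most $2K(1+D)D^2(s'-s)$. $\square$

**Proof of Lemma 3.2.** For a unit jet $e=(y,p,M)$ and $\rho\ge r$, the orthogonality of Hermite polynomials gives
$$\mathbb E\langle e,H_\rho(Z)\rangle^2=y^2+|p|^2/\rho+2|M|^2/\rho^2\le2/r^2. \tag{S.1}$$
Write $\mathbb EU(t,\cdot)=u_\star(t,\cdot)+\beta$, where $|\beta|\le b$. Gaussian integration by parts gives $\mathbb E[H_\rho(Z)u_\star(t,x+\sqrt\rho Z)]=P_\rho J_\star(t,x)$. The contribution of $u_\star$ to $\mathbb E\widehat J$ is therefore $J_\star-(\mathrm{Id}-P_r)^mJ_\star$. Moreover,
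$$(\mathrm{Id}-P_r)^mJ_\star=(-1/2)^m\int_{[0,r]^m}P_{\rho_1+\dots+\rho_m}\Delta^mJ_\star\,d\rho .$$
This gives the first term of the bias bound.

By (S.1), Cauchy–Schwarz and duality, $|\mathbb E[H_\rho(Z)\beta(x+\sqrt\rho Z)]|\le\sqrt2\,b/r$. The binomial coefficients add up to at most $2^m$, and $|\cdot|_Q\le\|Q\|^{1/2}|\cdot|$. This gives the second term.

Diagonalizing $Q$ and using (S.1) yields $\mathbb E|H_\rho(Z)|_Q^2\le2\operatorname{tr}Q/r^2$. Conditioning on $Z$ then gives $\mathbb E|H_\rho U|_Q^2\le2v\operatorname{tr}Q/r^2$. The summands in (2.3) are independent and $\sum_j\binom mj^2\le4^m$, which proves the variance bound. $\square$

## S.2 Proof of Theorem 3.3

**Lemma S.1.** *There is a constant $A\ge1$, depending only on $(K,T,q)$, with the following property. If $U$ is a $(\delta^{3/4},AD^3)$-sampler on $[\min(t+\sqrt\delta,T),T]$, then $\mathcal A_\delta U$ is an $(A\delta,AD^3)$-sampler on $[t,T]$. Moreover,*
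$$\operatorname{cost}(\mathcal A_\delta U)+\Lambda^7\le CD^8\delta^{-5/2}\big(\operatorname{cost}(U)+\Lambda^7\big). \tag{S.2}$$

*Proof.* Fix a time $s$. Let $s'$ be the start of its step, $s''$ the start of its block, and $\widehat J$ the jet of that block. Assumptions 1 and 2 give
$$|f(s,X_s,J_s)-\ell_s(J_s)|\le\Lambda\big(|s-s'|^{1/2}+|X_s-X_{s'}|\big)+|J_s-\widehat J|_\Sigma^2 .$$
Since $s-s'\le T\delta^2/\Lambda^4$, the first term has expectation at most $C\delta$ by (3.2).

We split $J_s-\widehat J$ into four parts, measured in the $\Sigma$-seminorm.

- The increment $J_s-J_{s''}$ has second moment at most $C\delta$, by (3.2) and $s-s''\le T\delta/D^4$.
- The time shift changes $J_\star$ by at most $K\sqrt\delta$.
- By Lemma 3.2, the conditional bias of $\widehat J$ is at most $Kr^2+8\sqrt K\delta^{3/4}/r=(K+8\sqrt K)\sqrt\delta$.
- By the same lemma, the conditional variance is at most $32AD^4/(nr^2)\le32\delta$.

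Proposition 3.1 now yields a constant $C_0\ge1$, *independent of $A$*, such that
$$\mathbb E|Y-Y^\circ|\le C_0\delta,\qquad\mathbb E(Y^\circ)^2\le C_0D^3 .$$

Let $\Pi$ denote clipping at the level $R=D^3/\delta$. It is $1$-Lipschitz, and $|\Pi y-y|\le y^2/R$. Hence
$$|\mathbb E\,\Pi Y-u_\star(t,x)|\le\mathbb E|Y-Y^\circ|+\mathbb E(Y^\circ)^2/R\le2C_0\delta .$$
Also $(\Pi Y-\Pi Y^\circ)^2\le2R|Y-Y^\circ|$, so
$$\mathbb E(\Pi Y)^2\le2\mathbb E(Y^\circ)^2+4R\,\mathbb E|Y-Y^\circ|\le6C_0D^3 .$$
Take $A=6C_0$. The same argument applies at every later starting time.

Algorithm 1 makes at most $CD^8\delta^{-5/2}$ calls to $U$, each with $O(d^2)$ further operations. It takes at most $4D^4\Lambda^4\delta^{-2}$ steps, each of cost $O(d^3)$. Since $d\le\Lambda$, this proves (S.2). $\square$

**Proof of the theorem.** The function $g$ is a $(0,AD^3)$-sampler at time $T$, and $A\delta_0\le\delta_0^{3/4}$. By Lemma S.1, $i$ applications of $\mathcal A_{\delta_0}$ give an $(A\delta_0,AD^3)$-sampler on $[\max(T-i\sqrt{\delta_0},0),T]$. The number of applications needed to cover $[0,T]$ is at most $C$, so the resulting sampler costs at most $\Lambda^7D^C$.

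Next, $A\delta_{j-1}=\delta_j^{3/4}$, so the lemma applies at every subsequent level. The final bias is at most $A\delta_{j_b}\le\theta_{j_b}\le b$. The minimality of $j_b$ gives $\theta_{j_b}\ge b^{4/3}/2$, which bounds the clipping level by $CD^3b^{-4/3}$.

By (S.2), level $j$ multiplies $\operatorname{cost}+\Lambda^7$ by at most $\mathsf L\theta_j^{-5/2}$, where $\mathsf L=CD^8$. We have $\mathsf L\le\theta_j^{-1}$ for all but $C\log\log D$ indices $j$. Also $\prod_{j\le j_b}\theta_j^{-1}\le\theta_{j_b}^{-4}$, because $\sum_{i\ge0}(3/4)^i=4$. The product of all the factors is thus at most
$$\mathsf L^{C\log\log D}\,\theta_{j_b}^{-14}\le D^{C\log\log D}\,b^{-19}.\qquad\square$$

## S.3 Proof of Theorem 3.5

In this section, $C$ depends only on $(L,T,k)$. Dimension-free Schauder estimates for scalar functions go back to the infinite-dimensional theory; see [19]. We need a version for tensor-valued functions, and for this we measure oscillation by Gaussian variance.

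For a bounded function $\phi$ on $\mathbb R^d$ with values in a Euclidean space, define
$$[\phi]=\sup_{x\in\mathbb R^d,\ \rho>0}\rho^{-1/4}\Big(\tfrac12\mathbb E|\phi(x+\sqrt\rho Z)-\phi(x+\sqrt\rho Z')|^2\Big)^{1/2},$$
where $Z'$ is an independent copy of $Z$. The square root is the standard deviation of $\phi(x+\sqrt\rho Z)$. The Gaussian Poincaré inequality bounds it by $\sqrt\rho\,\|\nabla\phi\|_\infty$, and so
$$[\phi]\le\max(\|\phi\|_\infty,\|\nabla\phi\|_\infty). \tag{S.3}$$
Minkowski's inequality gives the rule
$$|\psi(x)-\psi(x')|\le\sum_iL_i|\phi_i(x)-\phi_i(x')|\ \text{ for all }x,x'\quad\Longrightarrow\quad[\psi]\le\sum_iL_i[\phi_i]. \tag{S.4}$$

For functions of $t\in[0,T]$ and $\mu\ge1$, put
$$\|\phi\|_\mu=\sup_te^{-\mu t}\|\phi(t)\|_\infty,\qquad[\phi]_\mu=\sup_te^{-\mu t}[\phi(t)],\qquad\mathcal N_\mu(\phi)=\|\phi\|_\mu+[\phi]_\mu .$$
Let $\mathcal S\phi(t)=\int_0^tP_{2s}\phi(t-s)\,ds$.

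**Lemma S.2.** *Let $\phi$ be bounded and smooth, with bounded derivatives, and put $w=\mathcal S\phi$. With an absolute constant $C_1$,*
$$[\nabla^2w]_\mu\le8[\phi]_\mu,\qquad\|Jw\|_\mu+[w]_\mu+[\nabla w]_\mu\le C_1\mu^{-1/4}\mathcal N_\mu(\phi).$$

*Proof.* The projection of $\phi(x+\sqrt rZ)$ onto the Hermite polynomials of degree $j\ge1$ has squared $L^2$ norm $r^j|\nabla^jP_r\phi(x)|^2/j!$. By Bessel's inequality,
$$|\nabla^jP_r\phi|\le\sqrt{j!}\;r^{1/4-j/2}[\phi]. \tag{S.5}$$
Take $r=2s$ and $j=1,2$, and integrate against $e^{-\mu s}$. Together with $\|w\|_\mu\le\|\phi\|_\mu/\mu$ and (S.3), this proves the second claim.

For the first claim, fix $x$ and $\rho$. We bound the standard deviation of $\nabla^2P_r\phi(x+\sqrt\rho Z)$ in two ways. For $r\le\rho$, use (S.5) with $j=2$. For $r>\rho$, use the Poincaré inequality and (S.5) with $j=3$. The standard deviation of $\nabla^2w(t,x+\sqrt\rho Z)$ is then at most $e^{\mu t}[\phi]_\mu$ times
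$$\frac12\int_0^\rho\sqrt2\,r^{-3/4}dr+\frac12\int_\rho^\infty\sqrt{6\rho}\,r^{-5/4}dr=2(\sqrt2+\sqrt6)\rho^{1/4}\le8\rho^{1/4}.\qquad\square$$

**Proof of the theorem.** Reverse time, and define
$$\phi_0=0,\qquad w_i(t)=P_{2t}g+\mathcal S\phi_i(t),\qquad\phi_{i+1}=f(Jw_i).$$
Every iterate is bounded and smooth, with bounded derivatives.

*Step 1: a first bound.* We have $|f(z)|\le L+L|z|$ and
$$|f(z)-f(z')|\le L|y-y'|+L|p-p'|+\tfrac1{10}|M-M'|.$$
By (S.3), (S.4) and Lemma S.2,
$$\mathcal N_\mu(\phi_{i+1})\le C+\big(\tfrac8{10}+C\mu^{-1/4}\big)\mathcal N_\mu(\phi_i).$$
Choose $\mu$ so that the factor is at most $9/10$. Then $\mathcal N_\mu(\phi_i)\le C$. Consequently $\|Jw_i(t)\|_\infty+[Jw_i(t)]\le C$ for all $i$ and $t$.

*Step 2: convergence.* Let $\alpha(t,x)\in\mathbb J$ satisfy $|\alpha|\le L$ and $[\alpha(t)]\le C$, and suppose that its matrix component has norm at most $1/10$. For scalar or tensor-valued $\phi$, (S.4) and Lemma S.2 give
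$$\mathcal N_\mu\big(\langle\alpha,J\mathcal S\phi\rangle\big)\le\big(\tfrac8{10}+C\mu^{-1/4}\big)\mathcal N_\mu(\phi)\le\tfrac9{10}\mathcal N_\mu(\phi), \tag{S.6}$$
after $\mu$ is increased to another dimension-free value. Here the pairing acts on the jet index.

By Step 1, these conditions hold for $\alpha=\nabla f(Jw_i)$. They also hold for the average of $\nabla f$ over the segment from $Jw_i$ to $Jw_{i+1}$. With the latter choice,
$$\phi_{i+2}-\phi_{i+1}=\langle\alpha,J\mathcal S(\phi_{i+1}-\phi_i)\rangle .$$
Thus $\phi_i$ converges uniformly.

*Step 3: higher derivatives.* Let $\mathcal D=\nabla^a\Delta^{a'}$, and call $n=a+2a'$ its order. We prove by induction on $n\le2q$ that $\sup_i\mathcal N_\mu(\mathcal D\phi_i)\le C$. By Lemma S.2 and the assumption on $g$, this bound implies $\sup_i\mathcal N_\mu(\mathcal DJw_i)\le C$. The case $n=0$ is Step 1.

For $n\ge1$, the chain rule gives
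$$\mathcal D\phi_{i+1}=\langle\nabla f(Jw_i),\,JP_{2t}\mathcal Dg+J\mathcal S\mathcal D\phi_i\rangle+R_i .$$
The remainder $R_i$ is a sum of terms, whose number depends only on $n$. Each term is obtained from
$$\partial^lf(Jw_i)[\mathcal D_1Jw_i,\dots,\mathcal D_lJw_i],\qquad2\le l\le n,$$
by contracting pairs of spatial indices that belong to *different* factors. The operators $\mathcal D_j$ have the same form as $\mathcal D$ and order less than $n$. Indeed, the two derivatives of a Laplacian either fall on one factor, where they again form a Laplacian, or fall on two factors, where they form such a contraction.

Contracting two tensors along all their shared indices gives a tensor whose norm is at most the product of their norms, by Cauchy–Schwarz. Apply this repeatedly to the arrays of norms of the $\mathbb J$-valued entries. Each term of $R_i$ then has norm at most
$$\|\partial^lf\|\prod_j|\mathcal D_jJw_i|,$$
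with no factor of $d$. The term is multilinear in $\partial^lf$ and the $\mathcal D_jJw_i$, and $\partial^lf$ is $L$-Lipschitz. So (S.4) and the induction hypothesis give $\mathcal N_\mu(R_i)\le C$. By (S.6),
$$\mathcal N_\mu(\mathcal D\phi_{i+1})\le C+\tfrac9{10}\mathcal N_\mu(\mathcal D\phi_i),$$
which completes the induction.

*Step 4: conclusion.* For fixed $f$ and $g$, Step 3 applies at every order, with constants that may now depend on these functions. By interpolation, all spatial derivatives of the iterates converge uniformly. The limit $w$ satisfies $w=P_{2t}g+\mathcal Sf(Jw)$. Hence $u_\star(t)=w(T-t)$ is a bounded smooth solution of (2.1) with bounded derivatives. The difference of two such solutions solves a linear parabolic equation with bounded coefficients, so uniqueness follows from the maximum principle.

Step 3 gives $|\mathcal DJ_\star|+|\mathcal Df(J_\star)|\le C$ for all orders up to $2q$. The identity $\partial_tJ_\star=-\Delta J_\star-J\big(f(J_\star)\big)$ then gives $|\partial_tJ_\star|\le C$. Also $I+\nabla_Mf\succeq\frac9{10}I$.

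In case (a), Assumptions 1–3 hold with $\Sigma=L\,\mathrm{Id}$, $K\le C$ and $D=\Lambda\le Cd^2$. In case (b), they hold with the given $\Sigma$, with $K=D\le C$ and with $\Lambda=\max(D,d)$. Theorem 3.4 gives both cost bounds. $\square$

## S.4 Proof of Proposition 3.6

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1,\infty)$. For $a\in\{-1,1\}^d$, the ball of radius $1/2$ about $a$ contains a cube of side $d^{-1/2}$. Hence $\mathbb P(|\sqrt2Z-a|\le1/2)\ge e^{-c_0d^2}$ for an absolute constant $c_0$.

Put $R=c_0d^2+1$. The family consists of the terminal data $g=0$ and
$$g_a(x)=R\,\chi(|x-a|^2),\qquad a\in\{-1,1\}^d .$$
Let $R'=\|\nabla g_a\|_\infty$, which is of order $R$, and set $f(z)=|p|^2\chi\big(|p|^2/(2R')^2\big)$.

The function $u=\log P_{2(1-t)}e^g$ solves $\partial_tu+\Delta u+|\nabla u|^2=0$. Its gradient is a weighted average of $\nabla g$, so $|\nabla u|\le R'$ and $u$ solves (2.1). Every higher spatial derivative of $u$ is a polynomial in weighted averages of products of partial derivatives of $g$. Each such derivative of fixed order is therefore bounded by a polynomial in $d$, and the equation gives the same for the time derivatives. Thus Assumptions 1–3 hold with $\Sigma=c\,\mathrm{Id}$ and $K=D=\Lambda=(2d)^c$.

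We have $u(0,0)=0$ for $g=0$, and $u(0,0)\ge R-c_0d^2=1$ for $g=g_a$. Suppose that an algorithm always uses at most $2^{d-2}$ evaluations of $g$, and run it on $g=0$. The $2^d$ open unit balls about the points $a$ are disjoint, so one of them is visited with probability at most $1/4$. For that $a$, the runs on $0$ and on $g_a$ with the same random numbers return the same output with probability at least $3/4$.

If both runs had root mean square error at most $1/4$, each would have error less than $1/2$ with probability at least $3/4$. All three events would then occur together with positive probability. This is impossible, because the two true values differ by at least $1$. $\square$
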